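\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cy}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[theo]{Definition}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\iv}{^{-1}}
\newcommand{\WP}{\mathrm{WP}}
\newcommand{\CP}{\mathrm{CP}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\VV}{\mathbf{V}}
\newcommand{\Z}{\mathbb{Z}}
\numberwithin{equation}{section}

\begin{document}

\title{The Complexity of the Conjugacy Problem\\ and Higman Embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every finitely generated recursively presented group $G$ is Frattini embedded into a finitely presented group $H$ whose conjugacy problem is equivalent to that of $G$ in polynomial time. The reduction is a positive truth-table reduction, so the embedding preserves the classes $\PP$, $\NP$ and co-$\NP$. With polynomial time Turing reductions, the embedding can be made malnormal. Truth-table reductions cannot be replaced by many-one or bounded truth-table reductions, even if the time bound is dropped.
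\end{abstract}

\tableofcontents

\section{Introduction}

Higman's theorem \cite{Hi} identifies the finitely generated subgroups of finitely presented groups: they are the recursively presented ones. It is natural to ask how closely the finitely presented group $H$ can imitate its subgroup $G$. For the word problem this is well understood. Clapham \cite{Cla} preserved its Turing degree, and Valiev \cite{Va} preserved its truth-table degree and its solvability in polynomial time. Ol'shanskii \cite{Ol} made the embedding undistorted. Birget, Ol'shanskii, Rips and Sapir \cite{BORS} embedded every group with word problem in $\NP$ into a group with polynomial Dehn function. More recently Wagner \cite{Wa} found an embedding that is malnormal and undistorted, has the congruence extension property, and preserves solvability of the word problem.

The corresponding question about the conjugacy problem was asked by Collins, who also explained why the classical constructions fail \cite{Col}. It was answered by Ol'shanskii and Sapir \cite{OS1}: $G$ can be Frattini embedded into a finitely presented group whose conjugacy problem has the same Turing degree. They treated countable groups in \cite{OS2}. Darbinyan \cite{Da} showed that solvability of the word problem is not enough for an embedding into a group with solvable conjugacy problem.

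The estimates in \cite{OS1} are only recursive, and one step relies on Makanin's algorithm. Sapir points out in \cite{Sa1,Sa2} that no reduction between the complexities of the two conjugacy problems was available. Miasnikov and Schupp \cite{MS} constructed infinitely presented groups with conjugacy problems of prescribed complexity, and remarked that a close analysis of \cite{OS1} might transfer some of their examples to finitely presented groups at the cost of a tower of exponentials. We prove that a polynomial cost suffices.

A subgroup $G\le H$ is \emph{Frattini embedded} if elements of $G$ that are conjugate in $H$ are already conjugate in $G$. It is \emph{malnormal} if $G\cap h\iv Gh=1$ for all $h\notin G$; this is a stronger condition. It has the \emph{congruence extension property} if every normal subgroup of $G$ is the intersection of $G$ with a normal subgroup of $H$. We write $\WP(G)$ and $\CP(G)$ for the word and conjugacy problems.

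\begin{theo}\label{classes}
A finitely generated group has conjugacy problem in $\PP$ if and only if it is Frattini embedded into a finitely presented group with conjugacy problem in $\PP$. The same is true for $\NP$, co-$\NP$, every level of the polynomial hierarchy, $\mathsf{BPP}$, $\mathsf{PSPACE}$ and $\mathsf{EXPTIME}$.
\end{theo}

This follows from a statement about all recursively presented groups. A \emph{positive reduction} of one problem to another is a polynomial time algorithm which converts an instance of the first problem into a list of instances of the second, together with a circuit of AND, OR and constant gates that computes the answer from their answers. Thus it is a truth-table reduction without negations.

\begin{theo}\label{main}
Every finitely generated recursively presented group $G$ is Frattini embedded into a finitely presented group $H$ such that there are positive reductions of $\CP(H)$ to $\CP(G)$ and of $\WP(H)$ to $\WP(G)$. The embedding is undistorted and has the congruence extension property.
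\end{theo}

The reductions in the opposite direction are given by the embedding itself. If adaptive questions about the word problem are allowed, we can make the embedding malnormal and ask just one question about conjugacy. The next theorem contains both the main theorem of \cite{OS1} and Theorem A of \cite{Wa}.

\begin{theo}\label{mal}
Every finitely generated recursively presented group $G$ is a malnormal undistorted subgroup, with the congruence extension property, of a finitely presented group $H^*$ in which the following can be done in polynomial time with an oracle for $\WP(G)$.
\begin{enumerate}
\item[(1)] Decide whether an element is conjugate into $G$, and if so, write a conjugate of it in the generators of $G$.
\item[(2)] Decide whether two elements that are not conjugate into $G$ are conjugate.
\end{enumerate}
In particular, if $G\ne1$ and $\WP(G)\in\PP$, then $\WP(H^*)\in\PP$, and $\CP(H^*)$ is equivalent to $\CP(G)$ under polynomial time many-one reductions.
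\end{theo}

\begin{cy}\label{degrees}
Let $\mathcal L\subset\{0,1\}^*$ be recursively enumerable, non-empty, and with non-empty complement. There is a finitely presented group with word problem in $\PP$ whose conjugacy problem is equivalent to $\mathcal L$ under polynomial time many-one reductions.
\end{cy}

One would like to have many-one equivalence for every $G$. This is impossible. Recall that a \emph{bounded truth-table reduction} is an algorithm which converts every instance into at most $m$ questions, for a fixed $m$, and a Boolean function of their answers. A many-one reduction is the simplest special case.

\begin{theo}\label{sharp}
There is a $4$-generated recursively presented group $G$ such that no finitely presented group $H\ge G$ admits a computable bounded truth-table reduction of $\WP(H)$ to $\CP(G)$. Hence no Higman embedding of $G$ preserves the many-one or bounded truth-table degree of the conjugacy problem, or of the word problem. If only polynomial time reductions are to be excluded, $G$ can be chosen with solvable conjugacy problem.
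\end{theo}

We make no attempt to optimize the degrees of the polynomials, and we do not know whether a single group can satisfy both Theorem \ref{main} and Theorem \ref{mal}.

Let us describe the construction. It uses no $S$-machines, apart from quoting the embedding theorem of \cite{Ol}. The starting point is Higman's rope trick \cite{Hi}. Suppose that a finitely generated group $D$ lies in two finitely presented groups $\Gamma$ and $Q$, and that $\phi\colon D\to G$ is an epimorphism whose kernel is the normal closure of a finite set. Identify $d\in D\le Q$ with $(d,\phi(d))\in\Gamma\times G$ and put
\[
H=(\Gamma\times G)*_DQ .
\]
This group is finitely presented. The difficulty, already met in \cite{Col} and \cite{OS1}, is that an element of $D$ may commute with the $Q$-syllables of a long word while conjugating all its $G$-syllables. Conjugacy in $H$ then involves conjugacy of tuples in $G$, which may be undecidable. This cannot happen if $D$ is malnormal in $Q$.

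To obtain malnormality we apply the construction of Rips \cite{Ri} over a free product with factor $D$. (For other relative versions of that construction see \cite{BO}.) It gives an extension $1\to E\to W\to\Gamma\to1$ in which $E$ is finitely generated and $D$ lifts to a malnormal subgroup of $W$. The main observation is that $W$ is finitely presented over $D$ and also over $E$, although $E$ meets the conjugates of $D$ trivially. So, if $W'$ is a second copy of $W$, then
\[
Q=W'*_EW*_D\Gamma
\]
is finitely presented, and the copy of $D$ in $W'$ is malnormal in it.

A second difficulty is that conjugacy in $W'*_EW$ involves membership in cyclic subgroups of $\Gamma$, as is usual for fibre products \cite{Br}. We therefore arrange for $\Gamma$ to be a small cancellation group. All the required algorithms in $\Gamma$ and $Q$ then work in polynomial time without any oracle, however complicated $G$ is.

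Section \ref{amal} fixes conventions. Sections \ref{aux}--\ref{rigid} construct $\Gamma$, $D$ and $Q$. Theorems \ref{classes} and \ref{main} are proved in Section \ref{groupH}, Theorem \ref{mal} and Corollary \ref{degrees} in Section \ref{malsec}, and Theorem \ref{sharp} in Section \ref{btt}, which is independent of the others.

\section{Algorithms in amalgams}\label{amal}

\subsection{Conventions}

Fix an oracle. We say that something is done \emph{efficiently} if it is done in deterministic polynomial time with this oracle. The oracle will be $\WP(G)$ in the proof of Theorem \ref{mal}, and empty in all other applications.

We shall work with very distorted subgroups, so it is convenient to allow infinite alphabets. A \emph{coded group} is a group with a symmetric generating set whose members are named by strings, called \emph{letters}. We require that letters can be efficiently recognized and inverted. The \emph{size} of a word is the total length of these strings. Unless another coding is specified, a finitely generated group is coded by a finite generating set. A product or an amalgam is coded by the letters of its factors. We often say that a word lies in a subgroup when the element it represents does.

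A subgroup is \emph{recognizable} if membership in it is efficiently decidable. Such a subgroup is coded by taking as its letters all words of the ambient group that lie in it. If a coded group is finitely generated, then an efficient decision algorithm for it gives one for any finite generating set.

A coded group has \emph{efficient conjugacy} if one can efficiently decide whether two words are conjugate and, if they are, find a conjugator. It has \emph{short powers} if, whenever a word $v$ is equal to a power of a word $u$, we have $v=u^k$ for some $k$ with $|k|$ bounded by a fixed polynomial in the sizes of $u$ and $v$.

\subsection{Reduced forms}

Let $P=P_1*_CP_2$. A \emph{block of type $i$} is a non-empty word which is a concatenation of letters of $P_i$ and of proper subwords lying in $C$. Such a block lies in $P_i$.

Cut a non-empty word $w$ into maximal subwords written in the letters of one factor. As long as there are at least two blocks and one of them lies in $C$, merge that block with its neighbors. We end with a single block, or with at least two blocks of alternating types, none of which lies in $C$. We call this a \emph{reduced form} of $w$. By the normal form theorem, \emph{a non-empty word lying in a factor is a block}. The same procedure on a circle turns a cyclic shift of $w$ into a \emph{cyclically reduced form}, that is, a reduced form with one block or an even number of blocks.

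Call the amalgam \emph{efficient} if the word problems of the factors are efficiently solvable, $C$ is recognizable in both factors, and every word of $P$ lying in $C$ can be efficiently rewritten in the letters of either factor.

\begin{lemma}\label{eff}
In an efficient amalgam, reduced and cyclically reduced forms can be found efficiently, and the word problem is efficiently solvable. The factors are recognizable, and a word lying in a factor can be efficiently rewritten in its letters. If both factors have short powers, so does the amalgam.
\end{lemma}

\begin{proof}
To rewrite a block in the letters of its factor, rewrite its constituent subwords lying in $C$. These are subwords of the original word, or of a cyclic shift of it. The rewriting is never applied to its own output, so all sizes remain polynomial. This proves everything except the last statement.

Let $v=u^k$. After conjugating both words by a prefix of $u$, we may assume that $u$ is cyclically reduced. If $u$ has at least two blocks, then a reduced form of $v$ has at least $2|k|$ blocks, which bounds $|k|$. Otherwise both words can be rewritten in one factor.
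\end{proof}

The following is the conjugacy theorem for amalgams; see \cite[Theorem 4.6]{MKS} and \cite[Theorem IV.2.8]{LS}.

\begin{lemma}\label{conj}
Let $u,v$ be cyclically reduced forms that are conjugate in $P$.
\begin{enumerate}
\item[(a)] If $u$ is a single block, so is $v$. If moreover $u\in P_i$ is not conjugate into $C$ within $P_i$, then $u$ fixes only one vertex of the Bass--Serre tree, so $v$ and every conjugator lie in $P_i$.
\item[(b)] If $u$ has at least two blocks, then $c\iv uc=v'$ for some $c\in C$ and some cyclic shift $v'$ of $v$ by whole blocks. The first blocks $u_1,v_1$ of $u,v'$ have the same type, and $c\iv u_1\in v_1C$.
\end{enumerate}
\end{lemma}

\subsection{Rigid subgroups}

\begin{df}
Let $Q$ be a coded group with efficiently solvable word problem. A subgroup $D$ is \emph{rigid} in $Q$ if it is malnormal and recognizable, and the following can be done efficiently.
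\begin{enumerate}
\item[(R1)] Given $u,v\notin D$, decide whether $d\iv u\in vD$ for some $d\in D$, and find $d$. (By malnormality there is at most one such $d$.)
\item[(R2)] Given $u$, decide whether it is conjugate into $D$, and find a conjugator.
\item[(R3)] Given $u,v$ not conjugate into $D$, decide whether they are conjugate, and find a conjugator.
\end{enumerate}
\end{df}

\begin{lemma}\label{glue}
Let $P=A*_DQ$, where $D$ is malnormal in $Q$. Then $A$ is malnormal in $P$. Moreover, the following hold for non-empty words $u,v$.
\begin{enumerate}
\item[(a)] The word $u$ is conjugate into $A$ if and only if some cyclic shift of it either lies in $A$, or lies in $Q$ and is conjugate into $D$ within $Q$.
\item[(b)] Suppose that $u,v$ are conjugate, but not conjugate into $A$. Then they have cyclic shifts $u',v'$ satisfying one of two conditions. Either $u',v'$ lie in $Q$ and are conjugate there, or they have prefixes $u_1,v_1\in Q\setminus D$ such that $d\iv u'd=v'$, where $d$ is the unique element of $D$ with $d\iv u_1\in v_1D$.
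\item[(c)] If the amalgam is efficient and $D$ is rigid in $Q$, then $A$ satisfies \textup{(R2)} and \textup{(R3)} in $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
The path between two distinct vertices of type $A$ in the Bass--Serre tree contains two distinct edges meeting at a vertex of type $Q$. Their stabilizers intersect trivially, so $A$ is malnormal. Parts (a) and (b) follow from Lemma \ref{conj}; in (b), if there are several blocks, shift $u$ so that its first block has type $Q$. For (c), try all cyclic shifts and prefixes, and check each proposed conjugator using the word problem.
\end{proof}

\section{An auxiliary group}\label{aux}

In this section no oracle is used. We write $|g|$ for word length in a finitely generated group.

\begin{lemma}\label{start}
Let $G$ be finitely generated and recursively presented. There are a finitely presented group $B_0$ with word problem in $\PP$, a finitely generated recognizable subgroup $D_0\le B_0$, and an epimorphism $\phi\colon D_0\to G$ such that:
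\begin{enumerate}
\item[(i)] the kernel of $\phi$ is the normal closure of a finite set in the domain of $\phi$;
\item[(ii)] a word for $\phi(d)$ can be computed in polynomial time from a word of the ambient group representing $d$;
\item[(iii)] $|\phi(d)|=O(|d|)$, where $|d|$ is measured in the ambient group.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf Step 1.} Let $X$ be a finite generating set of $G$. By the theorem of Higman and Ol'shanskii \cite{Hi,Ol}, $G$ is an undistorted subgroup of a finitely presented group $\bar G=\la\bar X\mid R\ra$. We may assume that $X\subset\bar X$. Nothing is assumed about the word problem in $\bar G$.

We use a variant of Mihailova's fibre product \cite{Mi}. Let $\bar F=F(\bar X)$, and let $\Theta$ be the free group on $\bar X$ and new letters $\theta_r$, $r\in R$. Define $\alpha,\beta\colon\Theta\to\bar F$ to be the identity on $\bar X$, with $\alpha(\theta_r)=r$ and $\beta(\theta_r)=1$. Then $\alpha(h)=\beta(h)$ in $\bar G$ for every $h$, and $\alpha(\ker\beta)$ is the normal closure of $R$. Put
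\[
K=\Theta\times\bar F\times\bar F,\quad A=\{(h,\alpha(h),\beta(h)) : h\in\Theta\},\quad L=\Theta\times F(X)\times1,\quad Z=A\cap L .
\]
The second coordinates of the elements of $Z$ are exactly the elements of $F(X)$ that are trivial in $G$. Let $\psi\colon K\to G$ be the homomorphism that takes the second coordinate and erases the letters outside $X$. Its restriction to $A$ is a composition $A\to F(X)\to G$. The first map is an epimorphism of finitely generated free groups, and it takes $Z$ onto the kernel of the second. So the kernel of $\psi|_A$ is normally generated by $Z$ and a finite set.

We also have
\begin{equation}\label{lip}
|\psi(a)|=O(|k|)\qquad\text{whenever }a\in A\text{ and }k\in La\cup aL .
\end{equation}
Indeed, let $a=lk$, where $l=(h,f,1)\in L$ and $k=(h',f_1,f_2)$. Then $ff_1=f_2$ in $\bar G$. Since $G$ is undistorted, $f$ has length $O(|k|)$ in $G$, and $\psi(a)=f\psi(k)$. The case $a=kl$ is symmetric.

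{\bf Step 2.} Membership in the set $AL$ may be undecidable, so we modify the groups. For $k\in K$ let $k_{(1)},k_{(2)}$ be its copies in the factors of $K*K$, and let $\mu\colon K*K\to K$ be the folding homomorphism $k_{(i)}\mapsto k$. Put
\[
\begin{gathered}
K'=(K*K)\times(K*K),\\
A'=\{(a,\mu(a)_{(1)}) : a\in A*A\},\qquad L'=\{(\lambda,\mu(\lambda)_{(2)}) : \lambda\in L*L\}.
\end{gathered}
\]
The group $K'$ is finitely presented and has word problem in $\PP$. The subgroups $A',L'$ are finitely generated and recognizable. Their intersection is
\[
Z'=\{(z,1) : z\in Z*Z,\ \mu(z)=1\}.
\]
Define $\Psi\colon A'\to G$ on the first coordinate, as $\psi$ on the first free factor and as the trivial map on the second. Then $\Psi(Z')=1$. Since $Z'$ contains $(z_{(1)}z_{(2)}\iv,1)$ for all $z\in Z$, the kernel of $\Psi$ is normally generated by $Z'$ and a finite set.

\emph{Claim 1. In polynomial time one can decide whether $(y,c)\in K'$ belongs to $A'L'$, and find a factorization.}

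Suppose there is a factorization, with first coordinates $a$ and $\lambda$. Then $y=a\lambda$, and $\mu(\lambda)$ is the projection of $c$ to the second free factor. Write the normal form of $\lambda$ as $\lambda_0lt$, where $\lambda_0$ consists of the syllables that cancel completely in $a\lambda$, and $l$ is the next syllable. (If there is none, put $l=t=1$.) Then $\lambda_0\in Z*Z$, and $t$ is a suffix of the normal form of $y$. Let $z$ be the copy of $\mu(\lambda_0)$ in a free factor containing $l$. Changing the factorization by $(z\lambda_0\iv,1)\in Z'$, we replace $\lambda$ by $(zl)t$. Here $zl$ is one of the two copies of $\mu(\lambda)\mu(t)\iv$. So there are only linearly many candidates for $\lambda$, and we can test them all.

\emph{Claim 2. If $a'\in A'$ and $k\in L'a'L'$, then $|\Psi(a')|=O(|k|)$.}

Let $k=(y,c)$, and let $a$ be the first coordinate of $a'$. If $a\in Z*Z$, then $\Psi(a')=1$. Otherwise the normal form of $a$ is $za_1\cdots a_mz'$, where $z,z'\in Z*Z$ and the syllables $a_1,a_m$ are not in $L$. If $m\ge2$, then the normal form of $y$ contains, as consecutive syllables, an element of $La_1$, the elements $a_2,\dots,a_{m-1}$, and an element of $a_mL$. The claim follows from (\ref{lip}). If $m=1$, then $\mu(a)\in Za_1Z$ is non-trivial, so it is a syllable of $c$. The claim follows since $\psi(a_1)=\psi(\mu(a))$.

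{\bf Step 3.} Let $B_0=K'*_{L'}K'$ be the double. It is finitely presented. It is an efficient amalgam, because the folding map $B_0\to K'$ rewrites words lying in $L'$. The two copies of $A'$ generate a subgroup $D_0=A'*_{Z'}A'$, whose reduced forms are reduced in $B_0$. Let $\phi$ be $\Psi$ on the first copy and trivial on the second. Its kernel is normally generated by the second copy and a finite set, which gives (i).

Take a reduced form of a word $b$ of $B_0$, and let $k_1,\dots,k_m\in K'$ be the folded images of its blocks. The sum of their lengths is at most the length of $b$. By the normal form theorem, $b\in D_0$ if and only if there are $\lambda_i\in L'$, with $\lambda_0=\lambda_m=1$, such that
\[
a_i=\lambda_{i-1}k_i\lambda_i\iv\in A'\qquad(i=1,\dots,m).
\]
These conditions are equivalent to $k_1\cdots k_i\lambda_i\iv\in A'$ for all $i$, the products being taken in $K'$. So Claim 1 finds the $\lambda_i$ independently of one another, and $D_0$ is recognizable. Finally, $\phi(b)$ is the product of the $\Psi(a_i)$ over the blocks of the first type. This gives (ii), and Claim 2 gives (iii).
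\end{proof}

\section{The Rips construction over a free product}\label{sc}

\subsection{Taut paths}

The geometry in this section is standard in spirit; for polynomial time algorithms in general relatively hyperbolic groups see \cite{Bu}. We give proofs because we need double cosets, all conjugators, and coded groups.

Let $B$ be a coded group with efficiently solvable word problem, and let $Y$ be a finite set containing $e_1,e_2,e_3$. A \emph{symbol} is an element of $Y^{\pm1}$ or a non-trivial element of $B$; the latter is given by a word of $B$. A word in symbols is \emph{reduced} if it contains no $y^{\pm1}y^{\mp1}$ and no two adjacent symbols from $B$. In this section $|w|$ is the number of symbols in $w$.

Let $z_1,\dots,z_m$ be non-empty reduced words which neither begin nor end with any $e_i^{\pm1}$. For a sufficiently large $n$, choose positive words $v_j$ in $e_1,e_2,e_3$ such that each $r_j=z_jv_j$ has exactly $n$ symbols, adjacent letters of $v_j$ are different, and no word of length at least $n/1000$ occurs twice in the collection $v_1,\dots,v_m$. A random choice has the last property with probability tending to $1$. Put
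\[
U=(B*F(Y))/\la\!\la r_1,\dots,r_m\ra\!\ra .
\]
For large $n$, no word with at least $n/200$ symbols occurs twice in the cyclic words $r_j^{\pm1}$. So they satisfy $C'(1/100)$ over the free product of $B$ and the groups $\la y\ra$, $y\in Y$. By Greendlinger's lemma for free products \cite[Theorem V.9.3]{LS}, $B$ embeds in $U$, and every non-empty reduced word equal to $1$ in $U$ has a subword of more than $0.95n$ symbols in common with a cyclic shift of some $r_j^{\pm1}$.

Consider the graph whose vertices are the elements $g\in U$ and the cosets $gB$. It has an edge of length $1$ from $g$ to $gy$ for each $y\in Y$, and an edge of length $1/2$ from $g$ to $gB$. The group $U$ acts on the left, freely on the edges. A reduced word $w$ read from a vertex $g$ determines a path of length $|w|$ without backtracking, a symbol $b\in B$ being read along $g,gB,gb$.

A \emph{cell} is a closed path obtained by reading some $r_j$ from some $g$. Distinct pairs $(g,j)$ give cells with no common subpath of length $n/100$ or more. In particular $U$ acts freely on cells. An \emph{arc} is a subpath of a cell, read cyclically in either direction, of length at most $n$. Greendlinger's lemma gives the following.

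\begin{quote}
$(*)$ A path of positive length without backtracking whose ends coincide contains an arc longer than $0.9n$.
\end{quote}

Indeed, if the path starts at an element of $U$, apply the lemma to its label. If it starts at a coset, then it consists of two edges of length $1/2$ and a word $w$ between them which begins and ends in $Y^{\pm1}$ and is equal to some $b\in B$. Apply the lemma to $wb\iv$.

A path is \emph{taut} if it has no backtracking and contains no arc longer than $0.6n$. Note that a geodesic contains no arc longer than $n/2$. Two paths are \emph{linked} if they have a common edge, or some cell has an edge in common with each of them.

\begin{lemma}\label{taut}
\begin{enumerate}
\item[(a)] The length of a taut path is at most three times the distance between its ends.
\item[(b)] Two taut paths of positive length with the same ends are linked.
\item[(c)] Two bi-infinite taut paths that are non-trivially translated by the same element of $U$ are linked.
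\item[(d)] The subgroup $B$ is malnormal in $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $p$ be a taut path of positive length and $q$ a geodesic with the same ends. We use induction on the length of $p$. If $p,q$ begin with the same edge, delete it. Otherwise $(*)$ applies to $p\iv q$. The resulting arc consists of a non-empty initial segment of $p$, of length at most $0.6n$, and an initial segment of $q$ longer than $0.3n$. The rest of its cell is shorter than $0.1n$. So deleting the initial segment shortens $p$ by at most $0.6n$ and decreases the distance between its ends by at least $0.2n$.

(b) If the paths $p,q$ have no common edge, apply $(*)$ to $p\iv q$. The arc cannot lie in just one of them.

(c) Suppose that $u$ translates the paths $\ell_1,\ell_2$, and that they are not linked. Let $s$ be a shortest path from $\ell_1$ to $\ell_2$, possibly of length $0$. For large $k$, form a closed path from $s$, a segment of $\ell_2$, the path $(u^ks)\iv$ and a segment of $\ell_1$, both segments being longer than $n$. It has no backtracking. The arc given by $(*)$ does not lie in the geodesic $s$ or $u^ks$, and has edges on only one $\ell_i$. So it consists of a subpath of $\ell_i$ and an adjacent part of $s$ or $u^ks$ longer than $0.3n$. The rest of its cell is shorter than $0.1n$, and gives a shorter connection between $\ell_1$ and $\ell_2$. This is a contradiction.

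(d) Suppose that $1\ne b\in B$ fixes a vertex $uB\ne B$. Let $p$ be a geodesic from $B$ to $uB$. The paths $p$ and $bp$ begin with different edges. By $(*)$, applied to $p\iv(bp)$, some cell $\Pi$ contains initial segments of both that are longer than $0.4n$. Then $\Pi$ and $b\iv\Pi$ have a long common subpath, so they coincide. Hence $b=1$, a contradiction.
\end{proof}

\subsection{Algorithms in $U$}

\begin{lemma}\label{algU}
\begin{enumerate}
\item[(a)] The subgroup $B$ is rigid in $U$, and words lying in $B$ can be efficiently rewritten in the letters of $B$.
\item[(b)] Let $u,v$ be not conjugate into $B$. Then $u$ has infinite order, and one can efficiently list elements $c_1,\dots,c_k$ such that $\{c : c\iv uc=v\}=\bigcup_i\la u\ra c_i$.
\item[(c)] If $B$ has short powers, or efficient conjugacy, then so does $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
A step of Dehn's algorithm replaces more than half of a cyclic shift of $r_j^{\pm1}$ by the inverse of the remainder, and reduces the word. Symbols from $B$ are multiplied by concatenating their words. Each step decreases the number of symbols and increases the size by at most a constant, so the algorithm is efficient. Suppose that its output $w$ contains a symbol from $Y^{\pm1}$. Write $w=bw_0b'$, where $b,b'\in B$ and $w_0$ begins and ends in $Y^{\pm1}$. Let $p_w$ be the path that goes from the vertex $B$ to $b$, reads $w_0$, and goes to $wB$. It is taut, so $w\notin B$ by Lemma \ref{taut}(a). This solves the word problem, the membership problem for $B$, and the rewriting problem.

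Each edge lies on a bounded number of cells, and an element of $U$ is determined by the image of one edge. Thus, if paths $p,q$ are given by words and $gp$ is linked with $q$, then $g$ is the product of a prefix of the word for $q$, one of finitely many fixed words, and the inverse of a prefix of the word for $p$. All such products can be listed efficiently.

If $d\in B$ and $d\iv u\in vB$, then $dp_v$ and $p_u$ have the same ends, so they are linked. Hence $d$ is in the list. This proves (R1).

Now apply Dehn's algorithm also to cyclic shifts of the word, recording the conjugator. We reach either an element of $B$, or a word $u$ that contains a symbol from $Y^{\pm1}$, is cyclically reduced, and has no cyclic shift admitting a further step. In the second case the bi-infinite path $\ell_u$ reading $\cdots uuu\cdots$ through $1$ is taut. Otherwise a power of $u$ would share more than $0.59n$ consecutive symbols with a cyclic relator. This forces $|u|\le n/2$, and then, by periodicity, a word of more than $0.09n$ symbols occurs twice in that relator.

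By Lemma \ref{taut}(a), the distance from $1$ to $u^k$ is at least $|k|\,|u|/3$. So $u$ has infinite order and fixes no vertex. This proves (R2). It also shows that $v=u^k$ implies $|k|\le3|v|$, which gives the statement on short powers.

Let $u,v$ be two words of this kind and $c\iv uc=v$. Then $u$ translates both $\ell_u$ and $c\ell_v$, so these paths are linked. Hence, for some $i,j$, the element $u^icv^j=u^{i+j}c$ moves the path reading $v$ from $1$ to a path linked with the one reading $u$ from $1$. So it belongs to the corresponding list. Keeping the members of the list that conjugate $u$ to $v$, we get (b) and (R3). The statement on efficient conjugacy follows from (R2), (R3) and malnormality.
\end{proof}

\subsection{The groups $W(B,D)$}

Let $B=\la Y_0\mid R_0\ra$ be a finite presentation with non-empty reduced relators. Let $D\le B$ be generated by a finite set $S$ not containing $1$, and choose a reduced word $w_s$ over $Y_0$ representing each $s\in S$. Treat $Y=Y_0\cup\{e_1,e_2,e_3\}$ as a set of new letters. Take the following words as the $z_j$:
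\[
x\iv e_ix,\ \ xe_ix\iv\quad(x\in Y_0\cup S,\ i=1,2,3),\qquad r\quad(r\in R_0),\qquad s\iv w_s\quad(s\in S).
\]
Here the elements of $S$ are symbols from $D$. Define
\[
W=W(B,D)=(D*F(Y))/\la\!\la r_1,\dots,r_m\ra\!\ra,\qquad E=\la e_1,e_2,e_3\ra\le W .
\]
Lemma \ref{algU} applies to the pair $(W,D)$, for any coding of $D$ with efficiently solvable word problem.

\begin{lemma}\label{rips}
The subgroup $E$ is the kernel of an epimorphism $\pi\colon W\to B$ which is the identity on $D$ and on $Y_0$. If $Q$ is a finitely presented group containing $E$, then $W*_EQ$ is finitely presented.
\end{lemma}

\begin{proof}
The relators of the first kind make $E$ normal, and the others show that $W/E=B$. Let $W_1$ be the quotient of $E*F(Y_0)$ by those finitely many $r_j$ that contain no symbols from $D$. The natural map $W_1\to W$ is an isomorphism on the normal subgroups $E$, and induces an isomorphism of the quotients, both of which are $B$. So $W_1=W$. Thus $W*_EQ$ is obtained from $Q$ by adding finitely many generators and relations.
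\end{proof}

\begin{lemma}\label{gamma}
Let $G$ be finitely generated and recursively presented. With the empty oracle, there are a torsion-free finitely presented group $\Gamma$ with efficient conjugacy and short powers, a finitely generated recognizable subgroup $D\le\Gamma$, and an epimorphism $\phi\colon D\to G$ with properties \textup{(i)--(iii)} of Lemma \ref{start}.
\end{lemma}

\begin{proof}
Take $\Gamma=W(B_0,1)$ and $D=\pi\iv(D_0)$, and compose the epimorphism of Lemma \ref{start} with $\pi$. The properties of $\Gamma$ follow from Lemma \ref{algU}. Those of $D$ and $\phi$ follow from Lemma \ref{start}, since $\ker\pi$ is finitely generated.
\end{proof}

\section{Rigid embeddings}\label{rigid}

\begin{prop}\label{rig}
Let $B$ be a finitely presented coded group with efficient conjugacy and short powers, and let $D$ be a finitely generated recognizable subgroup. There are a finitely presented coded group $Q$ with short powers, a rigid subgroup $D'\le Q$, and an efficiently computable homomorphism $\tau\colon Q\to B$ that maps $D'$ isomorphically onto $D$. The inverse map $D\to D'$ is also efficiently computable.
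\end{prop}

Let $W=W(B,D)$, and let $U$ be the quotient of $B*F(Y)$ by the same relators. Then $U$ is finitely presented, $U=B*_DW$, and $\pi$ extends to a retraction $U\to B$. By Lemma \ref{algU}, applied to $(U,B)$ and $(W,D)$, this amalgam is efficient, both $U$ and $W$ have short powers, and $U$ has efficient conjugacy. In particular $W$ and $E$ are recognizable in $U$.

We shall use the following remark twice. If $p,q\in W$, $e\in E$ and $p\iv eq\in D$, then $p\iv eq$ equals its image under $\pi$. Hence
\begin{equation}\label{det}
e=p\,\pi(p\iv q)\,q\iv .
\end{equation}

\begin{lemma}\label{Econj}
\begin{enumerate}
\item[(a)] Given $x,y\in W$, one can efficiently decide whether $e\iv xe=y$ for some $e\in E$, and find such an $e$.
\item[(b)] Given $u\in U\setminus W$ and $v\in U$, there is at most one $e\in E$ with $e\iv u\in vE$, and it can be found efficiently.
\end{enumerate}
\end{lemma}

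\begin{proof}
It suffices to produce candidates for $e$, since they can be tested.

(a) We may assume that $x\ne1$. If $x$ is conjugate into $D$, then $y$ must be too. Find $p,q\in W$ with $p\iv xp,\ q\iv yq\in D$. By malnormality $p\iv eq\in D$, so (\ref{det}) determines $e$. Otherwise, by Lemma \ref{algU}(b), the solutions are exactly the elements $x^kc_i$ with $\pi(x)^k=\pi(c_i)\iv$. Since $B$ has short powers, it suffices to try polynomially bounded $k$.

(b) Necessarily $v\notin W$. In the tree of $B*_DW$, the geodesics from the vertex $W$ to $uW$ and $vW$ begin with edges $pD$ and $qD$, where $p,q\in W$ can be read from the reduced forms. Since $e$ fixes $W$ and takes $vW$ to $uW$, we have $eqD=pD$. Again (\ref{det}) determines $e$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rig}]
Let $W'$ be a second copy of $W$, let $D'$ be the copy of $D$ in it, and put
\[
Q=W'*_EU .
\]
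This group is finitely presented by Lemma \ref{rips}. Let $\rho\colon Q\to U$ be the retraction that identifies $W'$ with $W$, and put $\tau=\pi\rho$. The map $\rho$ rewrites words lying in $E$, so the amalgam is efficient. By Lemma \ref{eff}, $Q$ has short powers and efficiently solvable word problem, and $D'$ is recognizable. The assertions about $\tau$ are clear.

Since $E$ is normal in $W'$, an element of $W'\setminus E$ fixes only one vertex of the tree of $Q$. This applies to every non-trivial element of $D'$. Hence $D'$ is malnormal in $Q$. Moreover, a non-trivial element is conjugate into $D'$ if and only if its cyclically reduced form lies in $W'$ and is conjugate into $D'$ there. This proves (R2).

For (R1), let $d\iv u\in vD'$ with $d\in D'$. If $u\in W'$, then $v\in W'$, and we use (R1) in $W'$. Otherwise the geodesics from $W'$ to $uW'$ and $vW'$ begin with computable edges $pE$ and $qE$, where $p,q\in W'$. Then $dqE=pE$, so $\tau(d)=\tau(pq\iv)$. This determines $d$.

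It remains to prove (R3). Let $u,v$ be cyclically reduced forms.

{\bf Case 1.} One of them is a single block. By Lemma \ref{conj} we may assume that both are. If one lies in $W'\setminus E$, they can be conjugate only within $W'$, and we use (R3) there. Otherwise both lie in the retract $U$, and we use efficient conjugacy in $U$.

In the remaining cases we have to solve $e\iv ue=v'$ with $e\in E$, for each cyclic shift $v'$ of $v$ by whole blocks.

{\bf Case 2.} Some block of $u$ of type $U$ is not in $W$. Shift $u$ beforehand so that this block comes first. Then Lemmas \ref{conj}(b) and \ref{Econj}(b) leave at most one candidate for $e$.

{\bf Case 3.} All blocks of $u$ lie in the subgroup $M=W'*_EW$, in which $E$ is normal. Suppose a solution exists. Then $v'\in M$ and $v'\in uE$. For every $e\in E$, the element $e\iv ue(v')\iv$ therefore lies in $E$, on which $\rho$ is injective. So the solutions are exactly the $e\in E$ with $e\iv\rho(u)e=\rho(v')$. It suffices to look for one such $e$ by Lemma \ref{Econj}(a) and test it in $Q$.
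\end{proof}

\section{The group $H$}\label{groupH}

\subsection{The first properties of $H$}

Let $G$ be finitely generated and recursively presented. Take $\Gamma,D,\phi$ from Lemma \ref{gamma}. Let $Q,\tau$ be given by Proposition \ref{rig} for the pair $(\Gamma,D)$ and the empty oracle, and identify $D'$ with $D$. Define
\[
H=(\Gamma\times G)*_DQ,\qquad\text{where $d\in D\le Q$ is identified with $(d,\phi(d))$.}
\]

\begin{lemma}\label{fp}
The group $H$ is finitely presented. The subgroup $G$ is Frattini embedded and has the congruence extension property.
\end{lemma}

\begin{proof}
Let $D=\la S\mid R_D\ra$ with $S$ finite. By property (i), $G=\la S\mid R_D\cup T\ra$ with $T$ finite. Write $s_\Gamma,s_G,s_Q$ for the images of $s\in S$ in the three groups. A presentation of $H$ consists of finite presentations of $\Gamma$ and $Q$, this presentation of $G$, finitely many commutation relations, and the relations $s_Q=s_\Gamma s_G$. For $r\in R_D$, the last two families give $r(s_Q)=r(s_\Gamma)r(s_G)$, while $r(s_Q)=r(s_\Gamma)=1$ follows from the relations of $Q$ and $\Gamma$. So all the relations $r(s_G)=1$ can be omitted.

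By Lemma \ref{glue}, $\Gamma\times G$ is malnormal in $H$, so its direct factor $G$ is Frattini embedded. Finally, replacing $G$ by a quotient $G/N$ in the definition gives a quotient of $H$ in which $G/N$ embeds.
\end{proof}

Killing $G$ gives the group $\bar H=\Gamma*_DQ$. Write $\bar w$ for the image of a word $w$ in $\bar H$. The map $\tau$ extends to a retraction $\bar H\to\Gamma$, and we write $\tau(w)$ for $\tau(\bar w)$. This retraction rewrites words lying in $D$. Hence \emph{$\bar H$ is an efficient amalgam with the empty oracle}.

Suppose that $\bar w\in\Gamma$. Cut $w$ after every prefix whose image lies in $\Gamma$. Each resulting piece $x$ is either a single letter of $\Gamma\times G$, or begins with a letter of $Q$. In the second case $\bar x\in D$. Indeed, the prefixes $p$ of $x$ determine edges $\bar pD$ of the tree of $\bar H$, and consecutive edges share a vertex other than $\Gamma$. The first and last edges are both incident with the vertex $\Gamma$, so they coincide.

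Replace each piece of the first kind by its $G$-component, and each piece $x$ of the second kind by a word for $\phi(\tau(x))$. Call the result $\gamma(w)$. It is computed in polynomial time without an oracle.

\begin{lemma}\label{comp}
If $w\in\Gamma\times G$ in $H$, then $w=(\tau(w),\gamma(w))$. The subgroup $G$ is undistorted in $H$.
\end{lemma}

\begin{proof}
Using representatives of the cosets $hD$ in $\Gamma$, choose a function $f\colon\bar H\to G$ such that $f(hd)=f(h)\phi(d)$ for $h\in\Gamma$, $d\in D$, and $f(h)=1$ for $h\notin\Gamma$. Define right actions of $\Gamma\times G$ and $Q$ on the set $\bar H\times G$ by
\[
(h,g)\cdot(b,g')=\begin{cases}(hb,gg')&\text{if }h\in\Gamma,\\(hb,g)&\text{if }h\notin\Gamma,\end{cases}
\qquad\qquad
(h,g)\cdot q=(hq,\ gf(h)\iv f(hq)).
\]
They agree on $D$, so they define an action of $H$. A piece $x$ of the second kind takes $(h,g)$, where $h\in\Gamma$, to
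\[
(h\bar x,\ gf(h)\iv f(h\bar x))=(h\bar x,\ g\phi(\tau(x))),
\]
because all intermediate first coordinates are outside $\Gamma$. Hence $(1,1)\cdot w=(\bar w,\gamma(w))$. If $w=(b,g)$ in $H$, then also $(1,1)\cdot w=(b,g)$. This proves the first statement.

Let $w$ be written in a fixed finite set of letters generating $H$. By property (iii), a piece $x$ contributes an element of length $O(|x|)$ to $\gamma(w)$. So the element $\gamma(w)$ has length $O(|w|)$ in $G$.
\end{proof}

\subsection{The word and conjugacy problems in $H$}

\begin{lemma}\label{wp}
Each of the properties $w\in D$, $w\in\Gamma\times G$ and $w=1$ of a word of $H$ has a positive reduction to $\WP(G)$.
\end{lemma}

\begin{proof}
A non-empty word $w$ lies in $D$ if and only if
\begin{equation}\label{rec}
w\text{ is a block},\qquad\bar w\in D,\qquad\gamma(w)=\phi(\tau(w))\text{ in }G .
\end{equation}
These conditions are necessary by Lemma \ref{comp}. They are sufficient by the same lemma if the block has type $\Gamma\times G$, and because $Q$ embeds in $\bar H$ if it has type $Q$.

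The second condition in (\ref{rec}) needs no oracle, and the third is one question to $\WP(G)$. The first says that one can pass from the beginning of $w$ to its end by steps, each of which crosses a letter of a fixed factor or a proper subword lying in $D$. So it is computed by a polynomial size AND--OR circuit from the statements $x\in D$ for proper subwords $x$. Apply (\ref{rec}) to all subwords of the input, in order of increasing length. This gives the required circuit for $w\in D$.

Further, $w\in\Gamma\times G$ if and only if $w$ is a block of that type or $w\in D$. Finally, $w=1$ if and only if $w\in D$ and $\tau(w)=1$.
\end{proof}

\begin{lemma}\label{cp}
There is a positive reduction of $\CP(H)$ to $\CP(G)$.
\end{lemma}

\begin{proof}
Let $u,v$ be non-empty words. We make the following lists by computing in $\bar H$ and $Q$, without an oracle.

The list $\mathcal A(u)$ consists of conjugates of $u$. It contains every cyclic shift $u'$ of $u$ with $\overline{u'}\in\Gamma$. If $\overline{u'}\in Q$ and (R2) finds $c\in Q$ conjugating $\overline{u'}$ into $D$, it also contains the word $c\iv u'c$. Define $\mathcal A(v)$ in the same way.

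The list $\mathcal B$ consists of triples $(u',v',c)$, where $u',v'$ are cyclic shifts of $u,v$. If the images of $u',v'$ lie in $Q$ and are not conjugate into $D$ there, include the conjugator $c$ found by (R3), if any. For every pair of prefixes of $u',v'$ whose images lie in $Q\setminus D$, include the element $c$ found from these images by (R1), if any.

A word that represents an element of $Q$ in $H$ represents the same element in $\bar H$. So Lemmas \ref{glue} and \ref{comp} show that $u,v$ are conjugate if and only if one of the following holds.
\begin{enumerate}
\item[(1)] There are $x\in\mathcal A(u)$ and $y\in\mathcal A(v)$ such that $x,y\in\Gamma\times G$, the elements $\tau(x),\tau(y)$ are conjugate in $\Gamma$, and $\gamma(x),\gamma(y)$ are conjugate in $G$.
\item[(2)] There is $(u',v',c)\in\mathcal B$ with $c\iv u'c=v'$ in $H$.
\end{enumerate}
Conjugacy in $\Gamma$ is in $\PP$, and a question to $\WP(G)$ is a question about conjugacy to $1$. By Lemma \ref{wp}, the disjunction of (1) and (2) is the required positive reduction.
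\end{proof}

Lemmas \ref{fp}--\ref{cp} prove {\bf Theorem \ref{main}}. Each class in {\bf Theorem \ref{classes}} is closed under positive reductions and consists of decidable problems. Since a group with solvable conjugacy problem is recursively presented, that theorem follows.

\section{The malnormal embedding}\label{malsec}

\subsection{The group $H^*$}

We cannot apply Proposition \ref{rig} to the pair $(H,G)$, because $G$ need not have short powers. We apply it to a Rips kernel instead.

\begin{proof}[Proof of Theorem \ref{mal}]
The oracle is now $\WP(G)$. Let $H$ be the group of Section \ref{groupH}; its word problem is efficiently solvable. Put $W=W(H,G)$, where $G$ is coded by its own generators. By Lemma \ref{algU}, $G$ is rigid in $W$.

The kernel $E$ of $\pi\colon W\to H$ is recognizable, and we code it by words of $W$. It is recursively presented, being a finitely generated subgroup of the recursively presented group $W$. No non-trivial element of $E$ is conjugate into $G$. So Lemma \ref{algU} and the bound on exponents in its proof show that $E$ is torsion-free and has short powers. It also has efficient conjugacy: for $u\in E$, a coset $\la u\ra c_i$ meets $E$ if and only if $c_i\in E$.

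Carry out the construction of Section \ref{groupH} with $E$ in place of $G$. This gives $\Gamma_1,D_1,\phi_1,Q_1,\tau_1$ and the groups
\[
H_1=(\Gamma_1\times E)*_{D_1}Q_1\ \le\ H_1^+=(\Gamma_1\times W)*_{D_1}Q_1 .
\]
Both amalgams are efficient. Indeed, $D_1$ is recognizable in the first factors because $\phi_1$ is computable in polynomial time, and a word $w$ lying in $D_1$ equals $(\tau_1(w),\phi_1(\tau_1(w)))$. The group $\Gamma_1\times E$ has efficient conjugacy. It has short powers, since both factors have short powers and are torsion-free. By Lemmas \ref{eff}, \ref{glue} and \ref{fp}, the group $H_1$ is finitely presented, has short powers and efficient conjugacy, and contains $E$ as a recognizable subgroup.

Apply Proposition \ref{rig} to $(H_1,E)$. We obtain a finitely presented group $Q_2$ with a rigid copy of $E$, and a homomorphism $\tau_2\colon Q_2\to H_1$. Put
\[
H^*=W*_EQ_2 .
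\]
This group is finitely presented by Lemma \ref{rips}. The map $\tau_2$ and the inclusion $W\le H_1^+$ agree on $E$, so they define an efficiently computable homomorphism $H^*\to H_1^+$. Using it and Lemma \ref{eff} for $H_1^+$, we can rewrite any word of $H^*$ lying in $E$ in the letters of $W$, and hence also in those of $Q_2$. So $H^*$ is an efficient amalgam.

By Lemma \ref{glue}, $W$ is malnormal in $H^*$ and satisfies (R2) and (R3). Since $G$ is rigid in $W$, it is malnormal in $H^*$, and tasks (1) and (2) of the theorem can be done efficiently. The homomorphism $H^*\to H$ that equals $\pi$ on $W$ and kills $Q_2$ is the identity on $G$. So $G$ is undistorted and has the congruence extension property in $H^*$, because this is so in $H$.

Task (1) reduces $\WP(H^*)$ to $\WP(G)$. Tasks (1) and (2) either decide an instance of $\CP(H^*)$ or turn it into one equivalent instance of $\CP(G)$. This gives the last statement of the theorem.
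\end{proof}

\subsection{Degrees of conjugacy problems}

\begin{proof}[Proof of Corollary \ref{degrees}]
By Theorem \ref{mal} it suffices to find a finitely generated example. As in \cite{MS}, we hide the running time of a machine in conjugators. Take a machine that enumerates $\mathcal L$ without repetitions, at most one word at each step. Let $F$ be free on $s,b,a_0,a_1$. For $w\in\{0,1\}^*$ let $u_w$ be the letter $b$ followed by the copy of $w$ in $a_0,a_1$. Let $C\le F$ be generated by the elements $s^{i^2}u_ws^{-i^2}$, where $w$ is enumerated at step $i$.

The Stallings graph \cite{St} of $C$ is a ray labelled by $s$, with a loop labelled by $u_w$ at the vertex $i^2$. Its initial parts can be built in polynomial time, so $C$ is recognizable. A non-empty cyclically reduced word labelling a closed path is either a cyclic shift of a power of some $u_w$, or has a cyclic subword $s^{\pm1}u_w^ks^{\pm1}$ with $k\ne0$. In both cases the word determines the path. Hence $C$ is malnormal. In the second case the path visits at least two loops, so their numbers $i$ are at most its length. Therefore the question whether a word is conjugate into $C$ can, in polynomial time, be either answered or turned into one question $w\in\mathcal L$.

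Next we check (R1) for $C$. Write $F=(*_{j\in\Z}F_j)\rtimes\la s\ra$, where $F_j=s^j\la b,a_0,a_1\ra s^{-j}$. Suppose that $cxc'=y$ with $c,c'\in C$, and let $n=|x|+|y|$. Then $x=x_0s^m$ and $y=y_0s^m$, where $x_0,y_0$ involve only the $F_j$ with $|j|\le n$, and $cx_0(s^mc's^{-m})=y_0$. Killing all the other $F_j$ maps each of $C$ and $s^mCs^{-m}$ into itself. So $c,c'$ can be taken in the subgroup $C'$ generated by the generators with $i^2\le2n$. Finding $c\in C'\cap yC'x\iv$ amounts to finding a path in the product of two folded graphs of polynomial size.

Let $G=F*_CF$ be the double. It is an efficient amalgam because of the folding map, so $\WP(G)\in\PP$. By Lemma \ref{conj}(b) and (R1), conjugacy of cyclically reduced forms with at least two blocks is decidable in polynomial time. Elements of the same factor are conjugate if and only if they are conjugate in $F$. Elements of different factors are conjugate if and only if their images in $F$ are conjugate to each other and into $C$. Thus $\CP(G)$ many-one reduces to $\mathcal L$ in polynomial time. Conversely, $w\in\mathcal L$ if and only if the two copies of $u_w$ are conjugate.
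\end{proof}

\section{Bounded truth-table reductions}\label{btt}

The group of Theorem \ref{sharp} will have finite normal subgroups that cannot be killed by a few relations. A bounded truth-table reduction will force elements of these subgroups to survive in finite quotients of $H$. Finite quotients of a finitely presented group can be enumerated, so we can detect this and then kill those elements in $G$. Rauzy \cite{Ra} used the enumeration of finite quotients to obstruct Higman embeddings of a different kind.

\subsection{A group with many finite direct factors}

The following construction is modelled on the groups of B.~H.~Neumann \cite{N1}.

\begin{lemma}\label{G0}
There is a $4$-generated recursively presented group $G_0$ with finite subgroups $N_1,N_2,\dots$ and normal subgroups $M_i\lhd N_i$, all given by computable lists of words, such that:
\begin{enumerate}
\item[(a)] for every $k$, the subgroups $N_1,\dots,N_k$ generate their direct product, and it is a direct factor of $G_0$;
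\item[(b)] $M_i$ is not the normal closure of $i$ elements;
\item[(c)] if $V\le M_i$ is normal in $N_i$, then no non-trivial element of $M_i/V$ is central in $N_i/V$;
\item[(d)] for a sequence $\VV=(V_i)$ of subgroups $V_i\lhd N_i$, put $G(\VV)=G_0/\la V_1,V_2,\dots\ra$. Given words $u,v$, one can compute a number $k$ and a table which tells from $V_1,\dots,V_k$ whether $u,v$ are conjugate in $G(\VV)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p_i$ be the least prime greater than $5i$, and let $P_i$ be the alternating group on $\Z/p_i\Z$. It is generated by the shift $t$ by $1$ and the $3$-cycle $a=(0,i,2i)$. The word $r_j=[a,t^{-j}at^j]$ is non-trivial in $P_j$. It is trivial in $P_i$ for $i>j$, because the supports of the two cycles are disjoint.

Let $\ell$ be the least prime greater than $p_i$, and let $I$ be the augmentation ideal of $\mathbb F_\ell[P_i]$. By Maschke's theorem all modules over this algebra are semisimple, and $I$ is cyclic and has no non-zero fixed vectors. Let $O_i$ be the set $I\times I\times(I\otimes I)$ with multiplication
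\[
(x,y,z)(x',y',z')=(x+x',\ y+y',\ z+z'+x\otimes y'),
\]
and put $N_i=O_i\rtimes P_i$. The group $O_i$ is generated by the two copies of $I$. So $N_i$ is generated by $a,t$ and module generators $x,y$ of these copies. Since $P_i$ is simple and $[I,P_i]=I$, every non-trivial element of $P_i$ normally generates $N_i$.

Let $M_i$ be the sum of the non-trivial simple submodules of $I\otimes I$. It is central in $O_i$, and (c) is clear. Let $q=|P_i|$. The module $I\otimes I$ embeds in $\mathbb F_\ell[P_i]\otimes I$, which is free of rank $q-1$. So its fixed vectors form a space of dimension at most $q-1$, and $\dim M_i\ge(q-1)(q-2)>iq$. A submodule with $i$ generators has dimension at most $iq$. This proves (b).

The group
\[
\Lambda=\la a,t,x,y\mid r_1,r_2,\dots\ra=(\Z\wr\Z)*F(x,y)
\]
has solvable conjugacy problem, since $\Z\wr\Z$ does \cite{Ma}. Let $G_0$ be the subgroup of $\Lambda\times\prod_iN_i$ generated by the four diagonal elements $a,t,x,y$. The element $r_j\in G_0$ has non-trivial coordinates only in $N_1,\dots,N_j$, and its coordinate in $N_j$ normally generates $N_j$. By induction, the normal closure of $r_1,\dots,r_k$ in $G_0$ is $N_1\times\dots\times N_k$. This gives (a), and words for the elements of $N_k$ can be found by enumerating the consequences of $r_1,\dots,r_k$.

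If $u,v$ are not conjugate in $\Lambda$, they are not conjugate in any $G(\VV)$. Otherwise we can find $g$ and $k$ such that $g\iv ugv\iv$ is a consequence of $r_1,\dots,r_k$. By (a), $u,v$ are then conjugate in $G(\VV)$ if and only if their images are conjugate in $N_i/V_i$ for all $i\le k$. This proves (d). In particular $G_0$ has solvable word problem.
\end{proof}

\subsection{The end of the proof}

Consider a finite presentation of a group $H$, a map $\iota$ from the generators of $G_0$ to words of $H$, and a total computable function $f$ which assigns to each word of $H$ at most $m$ pairs of words of $G_0$ and a Boolean function of the answers. Let $\Omega(\VV)$ be the set of words accepted by $f$ when the questions are answered according to conjugacy in $G(\VV)$. Call $\VV$ \emph{consistent} if $\Omega(\VV)$ is the set of all words trivial in some quotient of $H$, and $\iota$ embeds $G(\VV)$ into that quotient.

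An inconsistency always has a finite \emph{witness}. Either $\Omega(\VV)$ misses the empty word or a relator of $H$; or it is not closed under free equality, products, inverses or conjugation; or the statements $\iota(w)\in\Omega(\VV)$ and $w=1$ in $G(\VV)$ disagree for some $w$. By Lemma \ref{G0}(d), a witness can be checked from a computable finite number of terms of $\VV$.

\begin{lemma}\label{dich}
For every sequence $\VV$ and every $i\ge m$, at least one of the following holds.
\begin{enumerate}
\item[(A)] Replacing $V_i$ by some $V\le M_i$, normal in $N_i$, gives an inconsistent sequence.
\item[(B)] For some word $w$ in the list for $N_i$, the word $\iota(w)$ is non-trivial in a finite quotient of $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that both fail. For each $V$ as in (A), the modified sequence gives a group $G_V$ embedded in a quotient $H_V$ of $H$. Let $u_1,\dots,u_n$ be the $\iota$-images of the words listing $M_i$. If $u_j\ne1$ in $H_V$, then its conjugacy class in $H_V$ is infinite. Otherwise $H$ would act on this finite class, and by Lemma \ref{G0}(c) some element of $N_i$ would act non-trivially, which gives (B).

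Call $V$ \emph{small} if it is the normal closure of at most $i$ elements. By Lemma \ref{G0}(b), for every small $V$ there is a last index $j(V)$ such that $u_{j(V)}\ne1$ in $H_V$. We choose $x_1,\dots,x_n\in H$ successively so that
\[
w=(x_1\iv u_1x_1)\cdots(x_n\iv u_nx_n)\ne1\quad\text{in $H_V$ for every small $V$.}
\]
Suppose that $x_1,\dots,x_{j-1}$ have been chosen, and let $j(V)=j$. The values of $x_j$ that make $w$ trivial in $H_V$ form either the empty set or a coset of the preimage of the centralizer of $u_j$ in $H_V$. That subgroup has infinite index. There are finitely many $V$, and a group is not a union of finitely many cosets of subgroups of infinite index \cite{N2}. So $x_j$ can be chosen.

On the other hand, $w=1$ in $H_{M_i}$. Consider the questions $f(w)$. If one of these pairs is conjugate in $G_{M_i}$, then it is conjugate in $G_V$ as soon as $V$ contains one suitable element of $M_i$. If it is not conjugate in $G_{M_i}$, it is not conjugate in any $G_V$. Since there are at most $m\le i$ questions, some small $V$ gives the same answers as $M_i$. Hence $w=1$ in $H_V$, a contradiction.
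\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
We use a finite injury argument. Enumerate all quadruples $(H,\iota,f,m)$ as above, now allowing $f$ to be partial and treating an output with more than $m$ questions as undefined. Call them \emph{requirements}. We start with $V_i=1$ for all $i$. A number is \emph{fresh} if it exceeds all numbers used so far in the construction.

At stage $s$, assign to the $s$-th requirement a fresh index $i\ge m$. For each of the first $s$ requirements that has not acted since receiving its current index $i$, run $s$ steps of a search for one of two things: a subgroup $V$ and a witness as in (A) for the current sequence, or a word and a finite quotient as in (B). The second search is effective because $H$ is finitely presented. The first requirement whose search succeeds, if there is one, \emph{acts}. It sets $V_i=V$ in case (A), and $V_i=N_i$ in case (B). All indices on which its witness depends count as used, and all later requirements that already hold indices receive fresh ones.

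Each $V_i$ changes at most once. So the final sequence $\VV$ exists, and $G=G(\VV)$ is recursively presented. By induction, every requirement receives finitely many indices and acts finitely often.

Suppose that $\iota$ embeds $G$ into a finitely presented group $H$, and that $f$ reduces $\WP(H)$ to $\CP(G)$ with at most $m$ questions. Then $\VV$ is consistent for this requirement. Let $i$ be its last index. The requirement must act with this index. Indeed, Lemma \ref{dich} supplies a finite quotient or a witness for the final sequence, and a witness depends on finitely many terms, so the search succeeds at all sufficiently late stages.

If the requirement acts by (A), then all later changes occur at indices on which the witness does not depend. So $\VV$ is inconsistent. If it acts by (B), then some word $w$ is trivial in $G$ while $\iota(w)\ne1$ in $H$. Both cases are impossible. This proves the first statement. The second follows because the word problem of a group many-one reduces to its conjugacy problem.

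For the last statement, enumerate only the functions $f$ computed by machines with a polynomial clock, assigning a default value when the output is not of the required form. These functions are total. Treat the requirements one at a time: assign a fresh index, and search until an action is found. The search ends by Lemma \ref{dich}, and no action is ever disturbed. The indices increase, so the sequence $\VV$ is computable. By Lemma \ref{G0}(d), $G$ has solvable conjugacy problem.
\end{proof}

\end{document}
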